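\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\RSP}{RSP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
A tropical linear space is series-parallel if all the cells of its matroid subdivision are series-parallel matroids. These are exactly the tropical linear spaces whose face numbers equal the bounds in Speyer's $f$-vector conjecture, and each of their cells is realizable over every field. We prove that all series-parallel tropical linear spaces of dimension $m$ in $\R^n$ are realizable if and only if $\min(m,n-m)\leq 3$. In particular, the converse of Speyer's theorem that constructible spaces are series-parallel is false. We then prove a universality theorem: already for $m=4$, the realizability of a series-parallel tropical linear space can encode any system of polynomial equations, and that of a series-parallel subdivision can encode any homogeneous system. Finally, we show that for $4\leq m\leq n-4$ almost no series-parallel subdivision is realizable over any field.
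\end{abstract}

\title{\textsf{Universality of series-parallel tropical linear spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A linear subspace over a valued field tropicalizes to a polyhedral complex that depends only on the valuations of its Pl\"ucker coordinates. The same recipe attaches a complex to any valuated matroid \cite{valuated}. These complexes are the tropical linear spaces, and those coming from a classical subspace are called realizable. A tropical linear space with finite Pl\"ucker coordinates is dual to a subdivision of a hypersimplex into matroid polytopes, and it is called series-parallel if all the matroids in this subdivision are series-parallel. Speyer introduced this class as the expected extremal case of an upper bound theorem:

\begin{conjecture}[The $f$-vector conjecture \cite{speyer}]\label{fvector}
For an $m$-dimensional tropical linear space in $\R^n$, the number of $i$-dimensional faces that are bounded modulo $(1,\dotsc,1)$ does not exceed $\binom{n-i-1}{i-1}\binom{n-2i}{m-i}$. These bounds are all attained precisely by the series-parallel spaces.
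\end{conjecture}

Speyer proved the bounds for spaces realizable in characteristic zero \cite{speyerinvariant}; see \cite{bergetfink, efl} for recent work on the general case. We do not address the bounds here. Our subject is the spaces that attain them. It is known that a tropical linear space has exactly these face numbers if and only if it is series-parallel. One direction is \cite[Theorem 6.1]{speyer}, and the other follows from the additivity of the $g$-invariant \cite{speyerinvariant, finkspeyer}. Series-parallel spaces are thus the tropical analogue of neighborly polytopes.

Several families of them are known. Speyer called a space constructible if it can be built from tropical hyperplanes by dualization and transverse intersection, and he proved that constructible spaces are series-parallel. Further examples are his tree spaces, the generic conical spaces of Rinc\'on \cite{local}, the generic Stiefel spaces \cite{stiefel}, and the spaces dual to finest positroid subdivisions \cite{speyerwilliams}. All of these are realizable. Many non-realizable tropical linear spaces are also known \cite{speyer, drawtropicalplanes, joswigschroter, pendavingh}, but we are not aware of an earlier one that was shown to be series-parallel. The usual obstruction, a non-realizable cell, is not available, since a series-parallel matroid is realizable over every field.

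In this paper we study whether the extremal tropical linear spaces must be constructible, or at least realizable. In Section \ref{secsp} we give three operations that preserve the series-parallel property. In Section \ref{seclow} we settle the question of realizability for all $m$ and $n$: every series-parallel tropical linear space of dimension $m$ in $\R^n$ is realizable if and only if $\min(m,n-m)\leq 3$ (Theorem \ref{dichotomy}). The positive half is a quick consequence of a theorem of Fink and Olarte \cite{finkolarte}. The negative half comes from an explicit example in $\R^8$, which in particular is not constructible.

In Section \ref{secuniversal} we prove our main result, Theorem \ref{universality}. For any system of polynomial equations over $\Z$ there is a $4$-dimensional series-parallel tropical linear space that is realizable over $k(\!(t)\!)$, for an infinite field $k$, exactly when the system has a solution in $k$. For homogeneous systems the same holds for a whole subdivision, rather than for one Pl\"ucker vector. This is a universality theorem in the tradition of von Staudt and Mn\"ev \cite{mnev}, and it may be compared with the universality of neighborly polytopes \cite{adiprasitopadrol}. The classical approach stores the equations in a matroid. Here no cell can store anything, and the equations are carried by the way the cells fit together.

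In Section \ref{seccount} we count series-parallel subdivisions. Their number can be doubly exponential in $n$, and for $4\leq m\leq n-4$ the proportion of them that is realizable over some valued field tends to zero as $n$ grows (Theorem \ref{almostall}).

\section{Series-parallel tropical linear spaces}\label{secsp}

In this section we fix our notation and describe some ways of producing series-parallel tropical linear spaces. We refer to \cite{oxley} for matroid theory.

Let $E$ be a finite set and $\T:=\R\cup\{\infty\}$. We write $Sab$ for $S\cup\{a,b\}$, and so on. A vector $p\in\T^{\binom{E}{m}}$ that is not identically $\infty$ is a \textbf{tropical Pl\"ucker vector} of rank $m$ if for all $S,T\subseteq E$ with $|S|=m-1$ and $|T|=m+1$,
\begin{equation}\label{eqplucker}
\min_{i\in T\setminus S}\,(p_{Si}+p_{T-i})
\end{equation}
is attained at least twice or is $\infty$. The sets $B$ with $p_B\neq\infty$ are then the bases of the \textbf{underlying matroid} of $p$, which we always assume to be loopless. We call $p$ \textbf{finite} if none of its coordinates is $\infty$.

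For $v\in\R^E$, the sets $B$ minimizing $p_B-\sum_{i\in B}v_i$ are the bases of a matroid, called a \textbf{cell} of $p$. The polytopes of the cells form a subdivision $\D_p$ of the polytope of the underlying matroid. If $p$ is finite and $|E|=n$, this polytope is the hypersimplex $\Delta_{m,n}$. The \textbf{tropical linear space} of $p$ consists of the vectors $v$ whose cell is loopless \cite{speyer, local}. It determines $p$ up to an additive constant, and we will work with $p$ throughout.

A \textbf{three-term relation} is given by a set $S$ of size $m-2$ and distinct elements $a,b,c,d\notin S$. Its terms are
\[
p_{Sab}+p_{Scd},\qquad p_{Sac}+p_{Sbd},\qquad p_{Sad}+p_{Sbc}.
\]
We will use two known facts.
\begin{itemize}
\item[(F1)] A vector whose support is the set of bases of a matroid is a tropical Pl\"ucker vector if and only if, in every three-term relation, the minimum is attained at least twice or is $\infty$ \cite[Section 5.2]{murota}.
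\item[(F2)] Two finite tropical Pl\"ucker vectors induce the same subdivision if and only if the same terms are minimal in every three-term relation \cite{ops}. In particular, the subdivision determines the sign of the difference of any two terms of a relation.
\end{itemize}

Let $K$ be a field with a valuation $\val:K\to\T$. A \textbf{realization} of $p$ over $K$ is a family of vectors in $K^m$, indexed by $E$, whose maximal minors have valuations $p_B$ up to a common additive constant. We often denote a vector by its index. A subdivision is \textbf{realizable} over $K$ if it equals $\D_p$ for some $p$ that is realizable over $K$. The field $k(t)$ always carries the $t$-adic valuation.

We call a matroid \textbf{series-parallel} if it has no minor isomorphic to $U_{2,4}$ or $M(K_4)$; we do not require it to be connected. This class is closed under minors, duality, direct sums and parallel connections. It is therefore closed under passing to faces of matroid polytopes.

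\begin{definition}
A tropical Pl\"ucker vector $p$ is \textbf{series-parallel} if all its cells are series-parallel. We then use the same word for $\D_p$ and for the tropical linear space of $p$.
\end{definition}

Some cell of $p$ has a $U_{2,4}$ minor if and only if some three-term relation has three equal finite terms. So if $p$ is finite and series-parallel, every three-term relation has exactly two minimal terms.

Given a nonempty set $J\subseteq E$, weights $c\in\R^J$ and a new element $e$, the \textbf{extension} of $p$ on $J$ is the vector $p'$ of rank $m$ on $E\cup e$ defined by
\begin{equation}\label{eqextension}
p'_B:=p_B,\qquad p'_{Ae}:=\min_{j\in J\setminus A}\,(p_{Aj}+c_j)\qquad\text{for } A,B\subseteq E.
\end{equation}
It is a tropical Pl\"ucker vector, since it is induced from $p$ through a weighted bipartite graph \cite[Section 5.2]{murota}. We call the extension \textbf{generic} if every finite minimum in \eqref{eqextension} is attained only once. This excludes only finitely many values for each difference $c_j-c_{j'}$. The next lemma is a variant of Speyer's theorem on transverse intersections.

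\begin{lemma}\label{extension}
A generic extension of a series-parallel vector is series-parallel.
\end{lemma}
\begin{proof}
It is enough to consider a maximal cell $M'$ of $p'$. It has the same connected components as the underlying matroid of $p'$, so it is loopless and $e$ is not a coloop. Suppose $M'$ is selected by $v$. Replacing $p_B$ by $p_B-\sum_{i\in B}v_i$ and $c_j$ by $c_j+v_j-v_e$ preserves genericity. We can therefore assume that $p'\geq 0$ and that the bases of $M'$ are the zeros of $p'$.

The matroid $M:=M'\setminus e$ is then a loopless cell of $p$. Every $j\in J$ lies in a basis of $M$, so $c_j\geq 0$. Let $J_0:=\{j\in J\mid c_j=0\}$. A set $Ae$ is a basis of $M'$ if and only if $Aj$ is a basis of $M$ for some $j\in J_0$. If two elements $j,j'\in J_0$ were in a common circuit of $M$, there would be a set $A$ such that both $Aj$ and $Aj'$ are bases of $M$, contradicting genericity. The elements of $J_0$ thus lie in different components of $M$. Hence $M'$ is obtained from a circuit on $J_0\cup e$ by parallel connection with these components, followed by a direct sum with the other components. It is therefore series-parallel.
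\end{proof}

We say that $q$ is \textbf{derived} from $p$ if it is obtained from $p$ by generic extensions, additions of coloops, and deletions of elements that are not coloops. The last two operations clearly preserve both realizability and the series-parallel property. If $p$ is realized over $K$ and $\gamma_j\in K$ has valuation $c_j$, then the vector $e:=\sum_{j\in J}\gamma_j\, j$ realizes a generic extension, because no leading terms can cancel. So \emph{a vector derived from a series-parallel vector $p$ is series-parallel, and it is realizable over any field that realizes $p$ and has the weights in its value group}.

Note also that if the underlying matroid of $p$ is represented by vectors, then the underlying matroid of an extension on $J$ is represented by adding a linear combination of the vectors in $J$ with indeterminate coefficients.

\begin{lemma}\label{completion}
For any tropical Pl\"ucker vector $p$ on $E$ and any $N\in\R$, there is a finite vector $q$ on $E$, derived from $p$ using integer weights, such that $q_B=p_B$ if $p_B\neq\infty$ and $q_B\geq N$ otherwise.
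\end{lemma}
\begin{proof}
If $p$ is not finite, there are a non-basis $B_0$ and an element $i\in B_0$ such that $(B_0-i)\cup j$ is a basis for some $j$. Take a generic extension on $E$ in which $c_i=0$ and the other weights are large integers. Delete $i$, and rename the new element $i$. The coordinates $p_B$ with $i\notin B$ do not change, and those with $i\in B$ become
\[
\min\Bigl(p_B,\ \min_{j\notin B}\,(p_{(B-i)\cup j}+c_j)\Bigr).
\]
For large weights, the finite coordinates stay the same, the others are at least $N$, and the coordinate at $B_0$ becomes finite. Now repeat.
\end{proof}

We call $q$ a \textbf{completion} of $p$ of level $N$.

Our last operation is the only one that can destroy realizability. Two $m$-sets are \textbf{adjacent} if they share $m-1$ elements. A \textbf{circuit-hyperplane} of a matroid of rank $m$ is an $m$-set that is not a basis, while all sets adjacent to it are bases. Declaring any collection of circuit-hyperplanes to be bases produces a matroid, in which all other sets keep their rank. Assigning free values to circuit-hyperplanes is the standard source of large cones of tropical Pl\"ucker vectors \cite{drawtropicalplanes, joswigschroter, pendavingh}.

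\begin{lemma}\label{relaxation}
Let $p$ be series-parallel, with all finite coordinates in an interval $[a,b]$. Let $\mathcal H$ be a set of circuit-hyperplanes of its underlying matroid. If $q$ is obtained from $p$ by giving each $H\in\mathcal H$ any real value $q_H>2b-a$, then $q$ is a series-parallel tropical Pl\"ucker vector.
\end{lemma}
\begin{proof}
Consider a three-term relation involving some $H=Sij\in\mathcal H$. The terms $p_{Sik}+p_{Sjl}$ and $p_{Sil}+p_{Sjk}$ involve only sets adjacent to $H$, so they are finite and are the same for $q$. They are equal because $p_H=\infty$. Therefore
\begin{equation}\label{eqrelax}
q_{Sik}+q_{Sjl}=q_{Sil}+q_{Sjk}\leq 2b<q_{H}+q_{Skl}.
\end{equation}
By (F1), $q$ is a tropical Pl\"ucker vector.

A cell of $q$ with no basis in $\mathcal H$ is a cell of $p$. Now let $M$ be a cell with a basis $H\in\mathcal H$. By \eqref{eqrelax}, no basis of $M$ has exactly two elements outside $H$. By basis exchange, all other bases of $M$ are adjacent to $H$. The set $H$ and the sets adjacent to it are the bases of a series-parallel matroid $M_H$, namely a circuit with one element replaced by the parallel class $E\setminus H$. The equalities in \eqref{eqrelax} say that $q$ is affine on the polytope of $M_H$. So $M$ is a face of $M_H$, and it is series-parallel.
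\end{proof}

\section{Realizability in low rank}\label{seclow}

In this section we find the values of $m$ and $n$ for which all series-parallel tropical linear spaces are realizable.

\begin{example}\label{excube}
Let $E=\{1,1',2,2',3,3',4,4'\}$, and call the sets $\{i,i'\}$ pairs. Given six real numbers $\eta_{ij}>2$, define $p\in\R^{\binom{E}{4}}$ by
\[
p_B:=\begin{cases}
0&\text{if $B$ contains no pair,}\\
1&\text{if $B$ contains exactly one pair,}\\
\eta_{ij}&\text{if $B=\{i,i',j,j'\}$.}
\end{cases}
\]
We claim that $p$ is a series-parallel tropical Pl\"ucker vector.

Start with the standard basis $e_1,\dotsc,e_4$ of $\Q(t)^4$, and add $w:=e_1+e_2+e_3+e_4$, which is a generic extension. Then add the vectors $i':=e_i+tw$ one at a time. To see that these extensions are generic, let $A$ be a triple avoiding $i$ and $w$. If $A$ contains a pair then $Aw$ is dependent. Otherwise the determinants of $Ai$ and $Aw$ are both units, so the two quantities in \eqref{eqextension} are $0$ and $1$. Deleting $w$, we get a series-parallel vector given by the formula above with all $\eta_{ij}=\infty$. Its six non-bases are circuit-hyperplanes, so the claim follows from Lemma \ref{relaxation}.\hfill$\diamondsuit$
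\end{example}

The next argument is a valuated form of the obstruction to realizing the V\'amos matroid. The identity behind it is the one attached to the cube in \cite{fominpylyavskyy}.

\begin{proposition}\label{cube}
If the minimum of the six numbers $\eta_{ij}$ is attained only once, then the vector of Example \ref{excube} is not realizable over any valued field.
\end{proposition}
\begin{proof}
Suppose we have a realization. Take $1,2,3,4$ as the standard basis, and let $x_{ki}$ be the $k$th coordinate of $i'$. Then $\val(x_{ki})=1$ for $k\neq i$. For an even permutation $(i,j,k,l)$ of $(1,2,3,4)$, the ratio
\[
\rho_{ij}:=\frac{x_{ki}\,x_{lj}}{x_{kj}\,x_{li}}
\]
depends only on $\{i,j\}$. The minor indexed by $\{i,i',j,j'\}$ is $\pm(x_{ki}x_{lj}-x_{kj}x_{li})$, so $\val(\rho_{ij}-1)=\eta_{ij}-2>0$. The smallest of these six valuations occurs only once, so $\prod\rho_{ij}\neq 1$. On the other hand,
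\[
\prod_{i<j}\rho_{ij}=\prod_{\sigma\in S_4}x_{\sigma(3)\sigma(1)}^{\operatorname{sgn}(\sigma)}=1,
\]
because exchanging $\sigma(2)$ and $\sigma(4)$ reverses the sign of $\sigma$. This is a contradiction.
\end{proof}

Call a valued field \textbf{large} if its residue field is infinite and its value group is $\R$. Constructible spaces are realizable over every large field. Indeed, duality corresponds to taking orthogonal complements. Moreover, after rescaling the coordinates of one of two subspaces by general units, no leading terms cancel in the formula for the Pl\"ucker coordinates of their intersection \cite[Section 3]{speyer}. The spaces in Proposition \ref{cube} are therefore not constructible.

\begin{theorem}\label{dichotomy}
Let $0<m<n$.
\begin{enumerate}
\item If $\min(m,n-m)\leq 3$, then every finite series-parallel vector of rank $m$ on $n$ elements is realizable over every large field. It also induces the same subdivision as some constructible space.
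\item If $\min(m,n-m)\geq 4$, then some finite series-parallel vector of rank $m$ on $n$ elements is not realizable over any valued field.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $p$ be such a vector. By duality we can assume $n-m\leq 3$. Series-parallel matroids are gammoids \cite{oxley}, and a gammoid of rank at most $3$ is the dual of a transversal matroid \cite{ingletonpiff}. Hence all cells of $p$ are transversal. By \cite[Theorem 1.2]{finkolarte}, a tropical Pl\"ucker vector with connected underlying matroid and transversal maximal cells is the vector of tropical maximal minors of a matrix $W\in\T^{m\times n}$. A lift of $W$ with general leading coefficients realizes $p$.

Now replace the infinite entries of $W$ by large numbers, and perturb all entries generically. The new vector of minors is close to $p$. Every three-term relation has exactly two minimal terms at $p$, so the new vector induces $\D_p$ by (F2). Its dual is a transverse intersection of $m$ tropical hyperplanes \cite[Section 3]{speyer}, so it is constructible.

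(2) Take a vector as in Proposition \ref{cube}, add $m-4$ coloops, make $n-m-4$ extensions on single elements, and pass to a completion. The result is finite and series-parallel. Given a realization of it, we could contract the first group of new elements and delete the second to realize the original vector.
\end{proof}

\section{Universality}\label{secuniversal}

In this section we show that realizability becomes as complicated as possible as soon as the rank is $4$.

\begin{theorem}\label{universality}
Let $f_1,\dotsc,f_s\in\Z[X_1,\dotsc,X_d]$.
\begin{enumerate}
\item There is a finite series-parallel vector $p$ of rank $4$, with integer coordinates, that has the following two properties. If $p$ is realizable over a valued field with residue field $k$, then the $f_i$ have a common zero in $k^d$. If the $f_i$ have a common zero in $k^d$ and $k$ is infinite, then $p$ is realizable over $k(t)$.
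\item If the $f_i$ are homogeneous, there is a series-parallel subdivision of some hypersimplex $\Delta_{4,n}$ that has the same two properties, with ``common zero'' replaced by ``nonzero common zero''.
\end{enumerate}
\end{theorem}

We first translate the equations into concurrences of lines spanned by a series-parallel configuration in the plane. The points of concurrence are not part of this configuration. We then use a fourth dimension to force their existence without adding them.

Up to Proposition \ref{encode}, valuations may take values in any ordered abelian group containing $\Z$. A \textbf{valued system} consists of finitely many unknowns $x_i$, positive integers $\nu_i$, and equations of the two forms
\[
x_l=x_ix_j\quad(\text{with }\nu_l=\nu_i+\nu_j),\qquad x_l=x_i(1-x_j)\quad(\text{with }\nu_l=\nu_i).
\]
A \textbf{solution} in a valued field must satisfy the equations and have $\val(x_i)=\nu_i$ for all $i$.

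\begin{lemma}\label{normalform}
There is a valued system with the following properties. A solution in a valued field yields a common zero of the $f_i$ in its residue field. A common zero of the $f_i$ in an infinite field $k$ yields a solution in $k(t)$.
\end{lemma}
\begin{proof}
We first reduce to equations $Y_iY_j=Y_l$ and $Y_i+Y_j=Y_l$ in unknowns that must be nonzero. Write each $X_i$ as a difference of two new unknowns. Each equation then says that two sums of monic monomials are equal. Introduce an unknown $U$ with $UU=U$ to play the role of $1$, and build all the monomials by successive products. Add one more unknown to both sides of each equation, and build the two sides from it by successive sums. The equality of the two results $Y$ and $Y'$ is the equation $UY=Y'$. A solution of the new system gives a common zero of the $f_i$. Conversely, over an infinite field, any common zero extends to a solution in which no unknown vanishes.

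Now take unknowns $\tau$ and $x_i$ of valuation $1$, one $x_i$ for each $Y_i$. For an equation $Y_iY_j=Y_l$, add an unknown $y$ of valuation $2$ and the equations $y=x_ix_j$ and $y=\tau x_l$. For an equation $Y_i+Y_j=Y_l$, add unknowns $y,y',y''$ of valuation $1$ and the equations
\[
x_j=y(1-x_i),\qquad y'=\tau(1-x_i),\qquad y''=y'(1-y),\qquad y''=\tau(1-x_l).
\]
The first three determine $y,y',y''$ and give $y''=\tau(1-x_i-x_j)$, so the last says that $x_i+x_j=x_l$. Given a solution of this valued system, let $Y_i$ be the residue of $x_i/\tau$. Conversely, given the $Y_i$, put $\tau:=t$ and $x_i:=tY_i$.
\end{proof}

The \textbf{ratio} of a triple $(\alpha_1,\alpha_2,\alpha_3)$ of distinct scalars is $(\alpha_3-\alpha_1)/(\alpha_2-\alpha_1)$. We will use configurations indexed by a set $\{o\}\sqcup\mathcal A\sqcup\mathcal B$, of the form
\begin{equation}\label{eqplane}
o=(1,0,0),\qquad a=(\alpha_a,1,0)\ \text{ for }a\in\mathcal A,\qquad b=(\beta_b,0,1)\ \text{ for }b\in\mathcal B.
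\end{equation}
A \textbf{link} consists of a triple $(a_1,a_2,a_3)$ of distinct elements of $\mathcal A$ and a triple $(b_1,b_2,b_3)$ of distinct elements of $\mathcal B$. It is \textbf{satisfied} if the three projective lines $a_ib_i$ are concurrent. The line $ab$ has coefficients $(1,-\alpha_a,-\beta_b)$, so a link is satisfied exactly when its triple of $\alpha$'s and its triple of $\beta$'s have the same ratio.

\begin{lemma}\label{plane}
For every valued system there are a list of links and a series-parallel vector $p^0$ of rank $3$ on a set $\{o\}\sqcup\mathcal A\sqcup\mathcal B$, with coordinates in $\Z\cup\{\infty\}$ and simple underlying matroid, such that:
\begin{enumerate}
\item a realization of $p^0$ over $K$ that satisfies all links yields a solution in $K$;
\item a solution in $k(t)$ yields a realization of the form \eqref{eqplane} over $k(t)$ that satisfies all links, and whose entries have nonnegative valuation.
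\end{enumerate}
\end{lemma}
\begin{proof}
Choose any field $k$ and any elements $x_i\in k(t)$ of valuation $\nu_i$, not necessarily forming a solution. To each unknown and each equation we attach a block of scalars:
\[
\begin{array}{ll}
(0,\,1,\,x_i)&\text{for the unknown }x_i,\\
(0,\,1,\,x_i,\,x_ix_j)&\text{for an equation }x_l=x_ix_j,\\
(0,\,1,\,x_i,\,x_i(1-x_j))&\text{for an equation }x_l=x_i(1-x_j).
\end{array}
\]
Number the blocks $1,\dotsc,r$, and apply the map $y\mapsto t^h+t^{r+1}y$ to the $h$th block. This does not change ratios within a block. Let the $\alpha_a$ be the resulting entries of the equation blocks, and let the $\beta_b$ be those of the blocks of the unknowns. Let $p^0$ be the vector realized by \eqref{eqplane}.

The nonzero minors of \eqref{eqplane} are $\pm1$, $\pm(\alpha_a-\alpha_{a'})$ and $\pm(\beta_b-\beta_{b'})$. Their valuations depend only on the $\nu_i$, so $p^0$ does not depend on our choices. By inspection,
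\begin{itemize}
\item[($*$)] for any three of the $\alpha$'s, or any three of the $\beta$'s, the three differences do not all have the same valuation.
\end{itemize}

We check that $p^0$ is series-parallel. Each cell has rank $3$ and is covered by two sets of rank at most $2$, so it has no $M(K_4)$ minor. Consider a three-term relation with three finite terms. Contracting $o$ leaves only two parallel classes, so by symmetry $S=\{a\}$ with $a\in\mathcal A$, and at least three of the other four elements are in $\mathcal B$. Write $d_{ij}$ for the valuations of the differences of their $\beta$'s. If there are exactly three, the terms are $d_{12},d_{13},d_{23}$ up to a common constant, and they are not all equal by ($*$). If there are four, label them so that $d_{12}$ is maximal. By ($*$) we have $d_{13}=d_{23}<d_{12}$ and $d_{14}=d_{24}<d_{12}$. Since $d_{34}\geq\min(d_{13},d_{14})$, we get $d_{12}+d_{34}>d_{13}+d_{24}$. Hence no cell has a $U_{2,4}$ minor.

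Each equation block gets three links. Its entries in positions $(1,2,3)$ are linked to the block of $x_i$, and those in positions $(1,2,4)$ to the block of $x_l$. The block of $x_j$ is linked to positions $(1,3,4)$ for an equation of the first form, and to positions $(3,1,4)$ for an equation of the second form. For any four distinct scalars, the ratios of these three triples satisfy the corresponding equation, as one sees by normalizing the first two scalars to $0$ and $1$.

If the $x_i$ form a solution then all links are satisfied, which proves (2). For (1), any realization of $p^0$ takes the form \eqref{eqplane} after changing coordinates to a basis $\{o,a,b\}$ and rescaling the vectors by units. The ratio of the block of $x_i$ then has valuation $\nu_i$. If all links are satisfied, these ratios form a solution.
\end{proof}

\begin{proposition}\label{encode}
For every valued system there is a series-parallel vector $p$ of rank $4$, with coordinates in $\Z\cup\{\infty\}$, such that a realization of $p$ over $K$ yields a solution in $K$, and a solution in $k(t)$ yields a realization of $p$ over $k(t)$.
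\end{proposition}
\begin{proof}
\emph{The construction.} Add a coloop $z$ to the vector $p^0$ of Lemma \ref{plane}, and fix a basis $B_0$ of the result. For each link we make the following generic extensions with integer weights, where $i$ runs over $1,2,3$:
\begin{itemize}
\item elements $u_i$ and $v_i$ on $\{a_i,b_i\}$;
\item an element $w$ on $B_0$;
\item elements $u_i'$ on $\{u_i,w\}$ and $v_i'$ on $\{v_i,w\}$.
\end{itemize}
We give weight $0$ to the first element of each two-element set. In a realization over $k(t)$ we can thus take
\[
u_i=a_i+t^{g_i}b_i,\qquad u_i'=u_i+t^{c_i}w,\qquad v_i'=v_i+t^{c_i'}w .
\]
Put $\lambda:=\beta_{b_1}-\beta_{b_2}$ and $\mu:=\alpha_{a_2}-\alpha_{a_1}$. Their valuations are determined by $p^0$, and we choose $g_i\neq\val(\mu)-\val(\lambda)$. Finally we delete the elements $w$. The result $p^1$ is series-parallel.

\emph{The underlying matroid $M$ of $p^1$.} We compute it by using indeterminate coefficients in all the extensions. It is simple. Let $\Pi_0$ be the projective plane containing the original points. For a given link, let $\ell_i$ be the line $a_ib_i$, and let $\Pi_{ij}$ be the plane spanned by $u_i,v_j,w$. The three lines $\ell_i$ are distinct.

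The point $z$ and the primed points of other links lie outside $\Pi_0$ and do not depend on $w$, so they are not in $\Pi_{ij}$. A primed point of the given link is in $\Pi_{ij}$ only if its unprimed partner is. If $i\neq j$, the line joining the general points $u_i\in\ell_i$ and $v_j\in\ell_j$ contains no third element. It follows that:
\begin{itemize}
\item for $i\neq j$, the elements in $\Pi_{ij}$ form the set $H_{ij}:=\{u_i,u_i',v_j,v_j'\}$, which is a circuit-hyperplane of $M$;
\item the elements in $\Pi_{ii}$ are $u_i'$, $v_i'$, and those on $\ell_i$.
\end{itemize}
Moreover, any dependent set $\{u_i',v_j',y_1,y_2\}$ is contained in $\Pi_{ij}$. Indeed, expanding its determinant in the indeterminates defining $u_i'$ and $v_j'$ shows that the line $y_1y_2$ meets all three sides of the triangle $u_iv_jw$.

For each link and each $i\neq j$, define the integer
\[
\kappa_{ij}:=c_i+c_j'+\min\bigl(\val(\mu),\,g_i+\val(\lambda)\bigr)+\val\det(a_i,b_i,v_j,w).
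\]
The last summand is a finite coordinate of our vector before the deletion of $w$. Let $R$ be a large integer, and let $p$ be obtained from $p^1$ by giving each $H_{ij}$ the value $R+\kappa_{ij}$. By Lemma \ref{relaxation}, $p$ is series-parallel.

\emph{From realizations to solutions.} Consider a realization of $p$. It restricts to a realization of $p^0$ in a plane $\Pi_0$, and all sets other than the $H_{ij}$ have the same rank as in $M$. Fix a link. The three lines $u_iu_i'$ meet pairwise. They are not coplanar, since the $u_i$ span $\Pi_0$ and $u_1'\notin\Pi_0$. So they pass through a common point $P\notin\Pi_0$. In the same way, the lines $v_iv_i'$ pass through a point $P'$. Since $H_{12}$ is a basis, $P\neq P'$. For each $i$, the points $u_i,u_i',v_i,v_i'$ span a plane that contains $P$ and $P'$ and meets $\Pi_0$ in $\ell_i$. The point where the line $PP'$ meets $\Pi_0$ therefore lies on $\ell_1$, $\ell_2$ and $\ell_3$. So all links are satisfied, and Lemma \ref{plane} gives a solution.

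\emph{From solutions to realizations.} A solution in $k(t)$ gives a realization of $p^0$ as in Lemma \ref{plane}, and hence a realization of $p^1$. For each link, the equality of ratios says that the vector $Q:=\lambda a_i+\mu b_i$ does not depend on $i$. For all links and all $j$, we replace $v_j'$ by
\[
v_j+t^{c_j'}(w+t^RQ).
\]
We claim that the new vectors realize $p$.

The valuations of all entries are bounded below independently of $k$ and of the solution. So if $R$ was chosen large enough, the minors indexed by bases of $M$ keep their valuations. For $i\neq j$, the minor indexed by $H_{ij}$ becomes
\[
\pm\, t^{R+c_i+c_j'}\det(u_i,Q,v_j,w)=\pm\, t^{R+c_i+c_j'}(\mu-t^{g_i}\lambda)\det(a_i,b_i,v_j,w),
\]
which has valuation $R+\kappa_{ij}$. Let $Y$ be any other non-basis of $M$. If $Y$ does not contain both a $u'$ and a $v'$ from any one link, then its minor is a specialization of the minor with indeterminate coefficients, so it vanishes. Otherwise, by our description of $M$, the set $Y$ consists of $u_i'$, $v_i'$ and two points of $\ell_i$. Since $Q\in\ell_i$, these points still lie in the plane spanned by $\ell_i$ and $w$. This proves the claim.
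\end{proof}

To pass from vectors to subdivisions, we show that any strict linear inequality can be recorded in the subdivision of a larger hypersimplex. Call a linear form on $\R^{\binom Em}$ \textbf{invariant} if it vanishes on all the vectors $(\sum_{i\in B}v_i)_B$ with $v\in\R^E$.

\begin{lemma}\label{freezing}
Let $p$ be a finite series-parallel vector of rank $m\geq 3$ on $E$, and let $\varphi$ be an invariant form with integer coefficients such that $\varphi(p)>0$. Then there is a finite vector $p'$ of rank $m$ on a larger set, derived from $p$ using rational weights and restricting to $p$, such that $\varphi(q|_E)>0$ whenever $\D_q=\D_{p'}$.
\end{lemma}
\begin{proof}
Let $\delta_A(a,b)$ denote the form $q\mapsto q_{Aa}-q_{Ab}$. The coefficients of $\varphi$ add up to zero, so $\varphi$ is a sum of such forms. By invariance, the corresponding arcs $a\to b$ form a directed graph in which every vertex has equal indegree and outdegree. We make it connected by adding canceling pairs $\delta_A(a,b)+\delta_A(b,a)$. An Eulerian circuit then gives
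\[
\varphi=\sum_{i=1}^r\delta_{A_i}(a_{i-1},a_i),\qquad a_r=a_0 .
\]
Add an element $z$ by a generic extension on $E$; the result is still finite. Then make generic extensions by elements $f_i$ on $\{a_{i-1},a_i\}$ with weights $(0,d_i)$, for $1\leq i\leq r$, and by elements $e_i$ on $\{z,a_i\}$ with weights $(0,c_i)$, for $0\leq i\leq r$. Since $\varphi(p)>0$, we can choose rational weights such that
\begin{equation}\label{eqchain}
d_i<\delta_{A_i}(a_{i-1},a_i),\qquad c_i<c_{i-1}+d_i,\qquad c_0<c_r
\end{equation}
hold at $p$. Call the resulting vector $p''$, and let $p'$ be a completion of it.

Suppose $\D_q=\D_{p'}$. Let $q''$ agree with $q$ on the support of $p''$, and be $\infty$ elsewhere. If a three-term relation has exactly two finite terms at $p''$, they are equal at $p'$, and hence at $q$ by (F2). So $q''$ is a tropical Pl\"ucker vector by (F1).

Let $\{a,b,f\}$ be a circuit of its underlying matroid, and let $T$ be a spanning set of size $m+1$ containing it. For every $A\ni f$ such that $Aa$ is a basis, \eqref{eqplucker} gives $q_{Aa}-q_{Ab}=q_{T-b}-q_{T-a}$, which does not depend on $A$. We can thus define $d_i(q)$ as the common value of $\delta_A(a_{i-1},a_i)$ for such sets $A\ni f_i$, and $c_i(q)$ as the common value of $\delta_A(z,a_i)$ for such sets $A\ni e_i$. For $q=p'$ these are the weights $d_i$ and $c_i$.

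Write $A_i=S\cup x$. Let $S'$ consist of $f_i$ and $m-3$ elements of $E\setminus\{a_{i-1},a_i\}$, and let $S''$ consist of $m-2$ elements of $E-a_0$. At $q$ we have
\begin{align*}
\delta_{A_i}(a_{i-1},a_i)-d_i(q)&=\delta_{Sx}(a_{i-1},a_i)-\delta_{Sf_i}(a_{i-1},a_i),\\
c_{i-1}(q)+d_i(q)-c_i(q)&=\delta_{S'e_{i-1}}(z,a_i)-\delta_{S'e_i}(z,a_i),\\
c_r(q)-c_0(q)&=\delta_{S''e_r}(z,a_0)-\delta_{S''e_0}(z,a_0).
\end{align*}
The second line uses $\delta_A(z,a_i)=\delta_A(z,a_{i-1})+\delta_A(a_{i-1},a_i)$ for $A=S'e_{i-1}$. All the sets involved are in the support of $p''$. Each right-hand side is the difference of two terms of a three-term relation, so by (F2) it has the same sign at $q$ as at $p'$. The inequalities \eqref{eqchain} therefore hold at $q$. Adding them up gives $\varphi(q|_E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universality}]
(1) Let $p$ be the vector given by Lemma \ref{normalform} and Proposition \ref{encode}, normalized so that $p_{B_0}=0$. It has the required properties, except that it is not finite. For each positive integer $N$, let $q^N$ be a completion of level $N$. It is realizable over $k(t)$ whenever $p$ is. We claim that for some $N$, any realization of $q^N$ yields a common zero in the residue field.

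Suppose not. For each $N$, choose a matrix realizing $q^N$ over a field $K_N$ whose residue field $k_N$ contains no common zero. We can assume that its columns indexed by $B_0$ form the identity matrix, so that all its entries are maximal minors up to sign. Take the ultraproduct of the valued fields $K_N$ along a nonprincipal ultrafilter. Its residue field $k_\infty$ is the ultraproduct of the $k_N$, so it contains no common zero.

Let $O$ be the ring of elements whose valuation is bounded below by some integer, and let $I$ be the ideal of elements whose valuation exceeds every integer. Then $K:=O/I$ is a field. It inherits a valuation with values in the finite hyperreal numbers, and its residue field is $k_\infty$. Our matrices define a matrix with entries in $O$, whose image over $K$ realizes $p$. By Proposition \ref{encode} and Lemma \ref{normalform} there is a common zero in $k_\infty$, a contradiction.

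(2) Add new variables $X_i'$ and the polynomial $\sum_i X_iX_i'-1$. The new system has a zero in a field exactly when the original one has a nonzero zero. Let $p$ and $q^N$ be as above for the new system, on a ground set $E$.

Consider the vectors that lie within $1/N$ of $q^N$ in each coordinate, after multiplication by a positive scalar and addition of a vector $(\sum_{i\in B}v_i)_B$. They form a conical neighborhood of $q^N$ modulo these additions. So there are finitely many invariant integer forms, positive at $q^N$, whose positivity forces a vector into this neighborhood. Apply Lemma \ref{freezing} to each of them in turn, and let $\D^N$ be the subdivision induced by the final vector. It is series-parallel. If $p$ is realizable over $k(t)$, the final vector is realizable over $k(t^{1/e})$ for some $e$. Rescaling the valuation shows that $\D^N$ is realizable over $k(t)$.

Suppose that each $\D^N$ is realizable over a field $K_N$ whose residue field contains no nonzero common zero. We may rescale the valuation, and we may extend $K_N$ so that its value group is $\R$ without changing its residue field. After restricting to $E$ and rescaling the vectors, we get a matrix whose minors have valuations within $1/N$ of $q^N$. Form $K$ and $k_\infty$ as in (1). The minors of the limit matrix now have the valuations prescribed by $p$, up to infinitesimals. This matrix therefore realizes $p$ for the coarser valuation on $K$ given by taking standard parts.

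It follows that the residue field $k'$ of the coarser valuation contains a nonzero common zero. The field $k'$ carries a valuation with residue field $k_\infty$. Since the $f_i$ are homogeneous, we can scale this zero so that the smallest valuation of a coordinate is $0$. Its reduction is a nonzero common zero in $k_\infty$, a contradiction.
\end{proof}

\begin{corollary}\label{characteristics}
For every finite set $\mathcal P$ of primes, there is a series-parallel subdivision of some $\Delta_{4,n}$ whose set of residue characteristics of realization is exactly $\mathcal P$. There is also a series-parallel subdivision that is realizable over $\mathbb C(t)$ but is not induced by any constructible space.
\end{corollary}
\begin{proof}
For the first statement, apply Theorem \ref{universality}(2) to $cX_1$, where $c$ is the product of the primes in $\mathcal P$. For the second, apply it to $X_1^2+X_2^2$, and recall that constructible spaces are realizable over large fields with residue field $\R$.
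\end{proof}

\section{Counting series-parallel subdivisions}\label{seccount}

In this section we show that, outside the range of Theorem \ref{dichotomy}(1), realizable series-parallel subdivisions are rare. Let $\SP(m,n)$ be the number of subdivisions of $\Delta_{m,n}$ induced by finite series-parallel vectors. Let $\RSP(m,n)$ be the number of those that are realizable over at least one valued field.

The next proof adapts to valuations the method of R\'onyai, Babai and Ganapathy for counting zero patterns \cite{rbg}, in the form used by Nelson to treat all fields at once \cite{nelson}.

\begin{proposition}\label{few}
For $2\leq m\leq n-2$ we have $\log\RSP(m,n)=O(m^2n\log n)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
Let $P_B$ be the maximal minors of the matrix $(I\,|\,X)$, where $X$ is an $m\times(n-m)$ matrix of indeterminates. Let $s\leq n^{m+2}$ be the number of three-term relations. A series-parallel subdivision $\D$ selects two minimal terms in each relation, and each term corresponds to a product of two minors. Let $G_\D\in\Z[X]$ be the product of all these $4s$ minors.

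Suppose $\D$ is realized by $(I\,|\,X_\D)$. If $\D'$ is a different series-parallel subdivision, then by (F2) it selects some term that is not minimal for $\D$. Hence
\[
\val G_{\D'}(X_\D)>\val G_\D(X_\D).
\]
It follows that the $Z:=\RSP(m,n)$ polynomials $G_\D$ of realizable subdivisions satisfy no nontrivial linear relation with coefficients in $\{0,\pm1\}$. Their $2^Z$ subset sums are therefore distinct.

These polynomials have degree at most $4s$ in each variable, so together they involve at most $L:=(4s+1)^{m(n-m)}$ monomials. Their coefficients have absolute value at most $C:=(m!)^{4s}$. Thus $2^Z\leq(3ZC)^L$. Since $\log_2Z\leq2\sqrt Z$, we get $\sqrt Z\leq L\,(2+\log_2 3C)$, and the bound follows.
\end{proof}

\begin{lemma}\label{pairs}
For $2\leq k<l$ there is a series-parallel vector of rank $2k$ on a set $\{x_1,x_1',\dotsc,x_l,x_l'\}$ whose non-bases are exactly the $\binom lk$ unions of $k$ pairs $\{x_i,x_i'\}$. All of them are circuit-hyperplanes.
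\end{lemma}
\begin{proof}
Start with $2k$ coloops. Add elements $x_1,\dotsc,x_l,w_1,\dotsc,w_{k-1}$ by generic extensions on these $2k$ elements. Then add each $x_i'$ by a generic extension on $\{x_i,w_1,\dotsc,w_{k-1}\}$.

A union of $k$ pairs lies in the span of $2k-1$ elements, so it is dependent. A set of $2k$ of the elements $x_i,x_i'$ that contains at most $k-1$ pairs is independent. To see this, specialize the elements $x_i'$ of its pairs to distinct elements $w_j$, and each remaining $x_i'$ to $x_i$. We can now delete the original coloops and the $w_j$. A set adjacent to a union of $k$ pairs contains only $k-1$ pairs, which proves the last statement.
\end{proof}

By Lemma \ref{relaxation} and (F2), these non-bases can be given arbitrary large values, and the subdivision does not depend on the choice. The vectors inducing a single series-parallel subdivision of $\Delta_{2k,2l}$ can thus form a cone of dimension at least $\binom lk$. This is exponential in $l$ for $k=\lfloor l/2\rfloor$, while the dimension of the Grassmannian is quadratic.

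\begin{proposition}\label{many}
Let $n\geq 24$ and $4\leq m\leq n/2$. Put $k:=\lfloor m/2\rfloor$ and $l:=\lfloor (n-1)/3\rfloor$. Then $\log_2\SP(m,n)\geq\binom lk$.
\end{proposition}
\begin{proof}
We have $2\leq k<l$. Take the vector of Lemma \ref{pairs} and a large number $N$. Give each non-basis $H$ a value $\eta_H\in\{N,N^3\}$. By Lemma \ref{relaxation}, the result is series-parallel. For each $i$, add an element $y_i$ by a generic extension on the $2l$ original elements, with weight $0$ at $x_i$ and all other weights in $[N^2,N^2+1]$. Call the result $p$.

We claim that the choices $\eta_H$ can be recovered by comparing terms of three-term relations of $p$. Let $H=S\cup\{x_i,x_i'\}$, and let $x$ be an original element outside $H$. By \eqref{eqextension}, as $N$ grows we have
\[
p_{Sx_ix_i'}+p_{Sy_ix}=\eta_H+O(1),\qquad p_{Sx_iy_i}+p_{Sx_i'x}=N^2+O(1).
\]
So the first term is larger than the second exactly when $\eta_H=N^3$.

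Now add a coloop if $m$ is odd, make extensions on single elements until there are $n$ elements, and pass to a completion. The comparisons above are unchanged. By (F2), the $2^{\binom lk}$ choices give different subdivisions.
\end{proof}

\begin{theorem}\label{almostall}
As $n\to\infty$, the proportion $\RSP(m,n)/\SP(m,n)$ tends to $0$, uniformly for $4\leq m\leq n-4$. Moreover, $\SP(\lfloor n/3\rfloor,n)\geq 2^{2^{n/3-O(\log n)}}$, while $\RSP(m,n)\leq 2^{O(n^3\log n)}$ for all $m$.
\end{theorem}
\begin{proof}
By duality we can assume $m\leq n/2$. Let $k$ and $l$ be as in Proposition \ref{many}, with $n$ large. If $m\leq 7$ then $\binom lk\geq\binom l2$, while $\log\RSP(m,n)=O(n\log n)$ by Proposition \ref{few}. If $m\geq 8$ then $4\leq k\leq l-4$, so $\binom lk\geq\binom l4$, while $\log\RSP(m,n)=O(n^3\log n)$. In both cases the proportion tends to $0$. For $m=\lfloor n/3\rfloor$ we have $k=l/2+O(1)$, which gives the doubly exponential bound.
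\end{proof}

By (F2), a series-parallel subdivision of $\Delta_{m,n}$ is determined by its $\binom{n}{m-3}$ contractions of rank $3$, and these are realizable by Theorem \ref{dichotomy}. For fixed $m\geq4$, Propositions \ref{few} and \ref{many} thus place $\log\SP(m,n)$ between constant multiples of $n^{\lfloor m/2\rfloor}$ and $n^{m-2}\log n$. This determines the exponent for $m=4$. We do not know the correct exponent for any $m\geq 5$.

\end{document}
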